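\documentclass[aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[breaklinks]{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Time-dependent and static $n$-dimensional (un)charged solutions with planar, spherical and hyperbolic symmetry in generic $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic function $f(T)$ and any $n\geq4$ we solve by quadratures the Maxwell-$f(T)$ equations with planar (cylindrical) symmetry, assuming neither a static metric nor a diagonal vielbein. The general solution consists of a time-dependent family with two arbitrary functions and a family of static metrics with one arbitrary function. The known black holes are special members of the latter. The time-dependent family is obtained for spherical and hyperbolic symmetry too. Applications include vacuum solutions joining Schwarzschild black holes of different masses, and black branes whose vielbein is regular on the bifurcation surface.
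\end{abstract}

\maketitle

\section{Introduction}
Charged black holes with flat horizons, also called cylindrical black holes, were first found in polynomial models of $f(T)$ gravity~\cite{CGSV,ACN,NS}. Azreg-A\"{\i}nou~\cite{AA} then constructed them for generic $f$ in any dimension $n$, starting from a static diagonal vielbein. Since the theory is not locally Lorentz invariant, the choice of vielbein restricts the solutions, just as staticity does. Our aim is to remove both assumptions and to allow curved horizons as well.

Much less is known once time dependence is allowed. For planar symmetry, Ref.~\cite{AGGE} wrote down the antisymmetric field equation of a time-dependent diagonal tetrad. For spherical symmetry in $n=4$, Coley \textit{et al.}~\cite{CLHM} derived the full time-dependent equations and studied three cases in which an additional symmetry makes them ordinary differential equations. Recent charged solutions~\cite{Landry} also have an additional symmetry. Staticity has been proved for particular tetrads~\cite{TB,DWM}, and static spherical solutions are studied in Refs.~\cite{GG,BGGSP}. According to Ref.~\cite{CLL}, a nonconstant $T$ diverges on any horizon of a static spherical vacuum solution, and the known nontrivial exact black holes require flat horizons or complex tetrads. Finally, Izumi, Gu and Ong~\cite{IGO} showed that a boost linear in a spatial coordinate leaves one function undetermined in Bianchi~I cosmology. We shall meet their mechanism in Sec.~\ref{secS}.

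We first reduce the field equations to one tensor equation in two dimensions. Second, we integrate it, for all three symmetries, whenever the frame is not aligned with the gradient of the areal radius. The outcome, Eqs.~\eqref{gam}--\eqref{mu}, is our main result, and to our knowledge it is new even for $n=4$ and quadratic $f$. Third, we solve the aligned planar case, which completes the general planar solution. The aligned spherical and hyperbolic cases are the static problem of Ref.~\cite{GG}; we reduce them to a first order equation but do not integrate it.

We use the signature $(+,-,\dots,-)$ and the normalizations of Ref.~\cite{AA}, where $\Lambda>0$ corresponds to anti-de Sitter space. Up to a constant factor the action is
\begin{equation}\label{act}
\int e\,\big[f(T)+2\Lambda-F_{\mu\nu}F^{\mu\nu}\big]\,\dd^nx .
\end{equation}
Let $e_{\hat a}$ be the vielbein, $e=\sqrt{|g|}$, and let $\nabla$, $R$, $G_{\mu\nu}$ refer to the Levi-Civita connection. The torsion is encoded in
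\begin{equation}
C_{\mu\nu\rho}\equiv\eta^{\hat a\hat b}e_{\hat a\nu}\nabla_\mu e_{\hat b\rho}=-C_{\mu\rho\nu},\qquad
w_\nu\equiv C_{\mu\nu}{}^{\mu}=T^\mu{}_{\nu\mu}.
\end{equation}
The Weitzenb\"ock derivative is $\tilde\nabla_\mu Z_\rho=\nabla_\mu Z_\rho-Z^\nu C_{\mu\nu\rho}$, and the torsion scalar obeys~\cite{LSB,IGO}
\begin{equation}\label{TR}
T=-R-2\nabla_\mu w^\mu .
\end{equation}
We take $f$ smooth, with $f_T\neq0$ and $f_{TT}\neq0$ on the range of $T$, and write
\begin{equation}\label{P}
p\equiv n-2,\qquad\vp\equiv f_T,\qquad P\equiv f+2\Lambda-Tf_T,\qquad\text{so that}\quad \dd P=-T\,\dd\vp .
\end{equation}
In this notation the field equations are\footnote{To check the signs, put $\delta e_{\hat a}{}^\mu=\epsilon^\mu{}_\nu e_{\hat a}{}^\nu$. By~\eqref{TR}, the gravitational part of~\eqref{act} varies as $\int e(-\vp R+2w^\mu\nabla_\mu\vp+P)$ does with $\vp$ and $P$ held fixed. Up to divergences, $\delta(e\vp R)=2e\,\epsilon^{\mu\nu}(\vp G_{\mu\nu}+g_{\mu\nu}\nabla^2\vp-\nabla_\mu\nabla_\nu\vp)$ and $\delta(e\,w^\mu\nabla_\mu\vp)=e\,\epsilon^{\mu\nu}[w_\nu\nabla_\mu\vp-C_{\mu\nu\rho}\nabla^\rho\vp-\nabla_\mu\nabla_\nu\vp+g_{\mu\nu}(\nabla^2\vp-w^\rho\nabla_\rho\vp)]$.}
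\begin{equation}\label{FE}
\vp\,G_{\mu\nu}+\tfrac12Pg_{\mu\nu}+C_{\mu\nu\rho}\nabla^\rho\vp-w_\nu\nabla_\mu\vp+g_{\mu\nu}w^\rho\nabla_\rho\vp=\Theta_{\mu\nu},
\end{equation}
with $\Theta_{\mu\nu}=-2F_{\mu\rho}F_\nu{}^\rho+\frac12g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}$.

Let $(\Sigma,h)$ be a $p$-dimensional space of constant curvature $k=0,\pm1$. We call a solution symmetric if its metric, torsion tensor and Maxwell field are invariant under the local isometries of $\Sigma$, reflections included. This is the notion of Refs.~\cite{HJKP,CLHM} supplemented by parity; for $n=4$, $k=1$ it is the case $\sin\chi=0$ of Ref.~\cite{CLHM}. The metric is then
\begin{equation}\label{met}
\dd s^2=\gamma_{ab}(x)\,\dd x^a\dd x^b-r(x)^2h_{ij}\,\dd z^i\dd z^j,\qquad a,b=0,1 .
\end{equation}
We denote by $D$ and by a centered dot the derivative and the scalar product of the two-dimensional base metric $\gamma$. As in the usual Birkhoff theorem, we assume that $Dr\cdot Dr$ does not vanish on an open set; it may vanish on horizons. Maxwell's equations make $F$ equal to $Q/r^p$ times the area form of $\gamma$, where $Q=(n-3)q$ in the notation of Ref.~\cite{AA}. Hence
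\begin{equation}
\Theta^a{}_b=\rho\,\delta^a_b,\qquad\Theta^i{}_j=-\rho\,\delta^i_j,\qquad\rho\equiv Q^2/r^{2p}.
\end{equation}

\section{Reduced field equations}
We begin with the most general symmetric vielbein. The isotropy group $O(p)$ removes the components of $C_{\mu\nu\rho}$ with an odd number of indices on $\Sigma$, and makes those with two such indices proportional to $g_{ij}$. There remain
\begin{equation}\label{C}
C_{abc}=\gamma_{ac}u_b-\gamma_{ab}u_c,\qquad C_{ijc}=-C_{icj}=-g_{ij}\frac{s_c}{r},\qquad w_a=u_a+\frac{p\,s_a}{r},
\end{equation}
where $u$ and $s$ are one-forms on the base. Set
\begin{equation}
\lambda\equiv s-\dd r .
\end{equation}
For a vector field $U$ on the base and vector fields $X,Y,Z$ on $\Sigma$, with $\hat X\equiv X/r$, Eqs.~\eqref{met} and~\eqref{C} give
\begin{equation}
\tilde\nabla_U\hat Y=0,\qquad\tilde\nabla_XU=-\lambda(U)\hat X,\qquad
\tilde\nabla_X\hat Y=\widehat{\nabla^h_XY}-h(X,Y)\lambda .
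\end{equation}
Besides the curvature of $\tilde\nabla$ on the base, the independent curvature components are therefore
\begin{equation}
\tilde R(U,X)\hat Y=-h(X,Y)\tilde\nabla_U\lambda,\qquad
\tilde R(X,Y)\hat Z=(k+\lambda\cdot\lambda)\big[h(Y,Z)\hat X-h(X,Z)\hat Y\big].
\end{equation}
So $\tilde\nabla$ is flat, and thus comes from a vielbein, exactly when the base has a parallel zweibein and
\begin{equation}\label{lam}
\lambda\cdot\lambda=-k,\qquad D_a\lambda_b=\gamma_{ab}\,u\cdot\lambda-\lambda_au_b .
\end{equation}
The second condition says that $\lambda$ has constant components in that zweibein.

Any nowhere vanishing $\lambda$ with $\lambda\cdot\lambda=-k$ is allowed, because it determines such a zweibein $(\lambda,\omega)$, and with it $u$. The vielbeins are
\begin{align}
k=\pm1:\quad&\gamma=k(\omega^2-\lambda^2),&&\big(\omega,\ r\,\dd\bm N-\bm N\lambda\big),\label{v1}\\
k=0:\quad&\gamma=\lambda\,\omega,&&e^{\hat0}+e^{\hat1}=\lambda,\quad e^{\hat0}-e^{\hat1}=\omega-2rz^i\dd z^i+z^iz^i\lambda,\quad e^{\hat\imath}=r\,\dd z^i-z^i\lambda,\label{v0}
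\end{align}
where $\bm N$ runs over the unit sphere of $\mathbb R^{p+1}$ or the unit hyperboloid of $\mathbb R^{1,p}$.\footnote{If some $z^i$ are angles, the torsion of~\eqref{v0} is single valued, while the vielbein is periodic up to a constant Lorentz transformation.} For $k=0$ there is also the possibility $\lambda=0$, with an arbitrary zweibein and $e^{\hat\imath}=r\,\dd z^i$. The vielbeins of Refs.~\cite{ACN,AA} are of this last type.

We now introduce three scalars,
\begin{equation}\label{BJS}
B\equiv-Dr\cdot Dr,\qquad J\equiv-s\cdot Dr,\qquad S\equiv-s\cdot s,\qquad 2J=S+B-k,
\end{equation}
where the last relation is $\lambda\cdot\lambda=-k$. The metric~\eqref{met} has
\begin{equation}\label{RG}
R=R_\gamma-\frac{2p}{r}D^2r-\frac{p(p-1)(k-B)}{r^2},\qquad
G_{ab}=\frac pr\big(\gamma_{ab}D^2r-D_aD_br\big)+\frac{p(p-1)(k-B)}{2r^2}\gamma_{ab}.
\end{equation}
The torsion scalar of a zweibein vanishes identically, so $R_\gamma=-2D\cdot u$, and~\eqref{lam} gives $D\cdot\lambda=u\cdot\lambda$. Equation~\eqref{TR} then becomes
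\begin{equation}\label{T}
T=\frac{p(p-1)S}{r^2}-\frac{2p}{r}\,u\cdot s .
\end{equation}
In the $ab$ components of~\eqref{FE} the terms containing $u$ cancel, and the derivatives of $\vp$ contribute $(p/r)(\gamma_{ab}\,s\cdot D\vp-s_bD_a\vp)$. With~\eqref{RG} these components are equivalent to the master equation
\begin{equation}\label{M}
\vp\,D_aD_br+s_bD_a\vp=\sigma\gamma_{ab},\qquad
2\sigma\equiv\frac{(p-1)\vp\,(B-k)}{r}-\frac{r(P-2\rho)}{p}.
\end{equation}
Its antisymmetric part and its contraction with $D^br$ read
\begin{equation}\label{M2}
\dd\vp\wedge s=0,\qquad\vp\,\dd B+2J\,\dd\vp=-2\sigma\,\dd r .
\end{equation}

No other field equation needs to be imposed. The $ai$ components of~\eqref{FE} vanish by symmetry. If~\eqref{M} holds, the difference of the two sides of~\eqref{FE} therefore has only components $\mathcal E\delta^i_j$. The left-hand side is then symmetric, hence conserved by diffeomorphism invariance~\cite{Bianchi}. So is the right-hand side, and the divergence of the difference gives $\mathcal E\,\dd r=0$. Thus $\mathcal E=0$, and \emph{the field equations are equivalent to~\eqref{M}, with $T$ given by~\eqref{T}}.

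\section{Time-dependent solutions}\label{secD}
Consider the generic case $\lambda\wedge\dd r\neq0$, that is, $s\wedge\dd r\neq0$. By~\eqref{M2}, $T$ is constant along the curves annihilated by $s$. We use these curves as one uses the dust world lines in the Lema\^{\i}tre--Tolman solution~\cite{Tolman}, together with a mass function of the Misner--Sharp type~\cite{MS}.

In two dimensions $s$ has a local integrating factor, $s=\mu\,\dd v$, and $(r,v)$ are coordinates. Subscripts $r$ and $v$ will denote partial derivatives. The first equation~\eqref{M2} gives $\vp=\vp(v)$, hence $T=T(v)$ and $P=P(v)$. Inverting the matrix~\eqref{BJS} of scalar products of $\dd r$ and $s$, we obtain
\begin{equation}\label{gam}
\gamma=\frac{S\,\dd r^2-2J\mu\,\dd r\,\dd v+B\mu^2\dd v^2}{\Delta},\qquad
\Delta\equiv J^2-BS=L^2-kS,\qquad L\equiv S-J .
\end{equation}
This is Lorentzian when $\Delta>0$ and $\mu\neq0$. It remains to find $S$, $B$ and $\mu$.

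The vector $X=\partial_r$ satisfies $s(X)=0$, $\lambda(X)=-1$ and $X(\vp)=0$. Equation~\eqref{M} thus implies $X^as^bD_aD_br=0$. Contracting the second equation~\eqref{lam} with $X^as^b$ now yields $u\cdot s=X^as^bD_as_b=-S_r/2$. This turns~\eqref{T} into $T=p\,r^{-p}(r^{p-1}S)_r$, whose solution is
\begin{equation}\label{S}
S=\frac{T(v)\,r^2}{p(p+1)}+\frac{c(v)}{r^{p-1}} .
\end{equation}

The $\dd r$ component of the second equation~\eqref{M2} is $\vp B_r=-2\sigma$, or $[r^{p-1}\vp(B-k)]_r=r^p(P-2\rho)/p$. It integrates to
\begin{equation}\label{B}
B=k+\frac1{\vp(v)}\Big[\frac{P(v)\,r^2}{p(p+1)}-\frac{m(v)}{r^{p-1}}+\frac{2Q^2}{p(p-1)\,r^{2p-2}}\Big].
\end{equation}
The $\dd v$ component is $\vp B_v=-2J\vp_v$, or $[\vp(B-k)]_v=-S\vp_v$ by~\eqref{BJS}. When we insert~\eqref{S} and~\eqref{B}, the terms in $r^2$ cancel because of~\eqref{P}. This cancellation is what makes the problem integrable for every $f$. All that is left is
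\begin{equation}\label{m}
m_v=c\,\vp_v .
\end{equation}

At this stage the difference of the two sides of~\eqref{M} is symmetric and annihilates $D^br$. Since $D^br$ and $s^b$ form a basis, only its contraction with $s^as^b$ remains. We have
\[
s^a\partial_a=-J\partial_r-\frac S\mu\partial_v,\qquad D^ar\,\partial_a=-B\partial_r-\frac J\mu\partial_v,\qquad
D_as_b-D_bs_a=\frac{\mu_r}{\mu}\,(s_bD_ar-s_aD_br),
\]
and therefore
\begin{align*}
s^as^bD_aD_br&=-s^a\partial_aJ+\tfrac12D^br\,\partial_bS-s^aD^br\,(D_as_b-D_bs_a)\\
&=JJ_r-\tfrac12BS_r+\frac{SJ_v-\frac12JS_v-\Delta\mu_r}{\mu}.
\end{align*}
According to~\eqref{M} this must equal $\frac12SB_r-S^2\vp_v/(\vp\mu)$. Using $J_v=\frac12S_v-J\vp_v/\vp$, we find the linear equation
\[
\Delta\mu_r-\tfrac12\Delta_r\mu=\frac{L\,(\vp^2S)_v}{2\vp^2},
\]
which is solved by
\begin{equation}\label{mu}
\mu=\sqrt\Delta\,\Big[y(v)+\frac1{2\vp^2}\int^r\frac{L\,(\vp^2S)_v}{\Delta^{3/2}}\,\dd r\Big].
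\end{equation}

Conversely, take any smooth functions $T(v)$, $c(v)$, $y(v)$, and define $\gamma$ and $s=\mu\,\dd v$ by these formulas. Then $\lambda=s-\dd r$ is nowhere zero and has norm $-k$, so it defines a symmetric vielbein. The computations above show that~\eqref{M} holds with $\vp$ and $P$ evaluated on the chosen $T(v)$. The argument leading to~\eqref{S} then shows that the torsion scalar of this vielbein is $p\,r^{-p}(r^{p-1}S)_r$, which is the chosen $T(v)$. Hence all field equations hold.

We have proved that \emph{for any $f$, $n$, $k$ and $\Lambda$, the symmetric solutions with $\lambda\wedge\dd r\neq0$ are locally exactly those produced by the following steps.}
\begin{enumerate}
\item Choose a charge $Q$ and three functions $T(v)$, $c(v)$, $y(v)$. Evaluate $\vp$ and $P$ from~\eqref{P}.
\item Integrate~\eqref{m} for $m(v)$.
\item Write down $S$ and $B$ from~\eqref{S} and~\eqref{B}, and then $J$, $L$, $\Delta$ from~\eqref{BJS} and~\eqref{gam}.
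\item Compute $\mu$ from~\eqref{mu}.
\item Where $\Delta>0$ and $\mu\neq0$, the metric is given by~\eqref{met} and~\eqref{gam}, and the vielbein by~\eqref{v1} or~\eqref{v0} with $\lambda=\mu\,\dd v-\dd r$.
\end{enumerate}
No algebraic or transcendental equation involving $f$ has to be solved. One of the three functions reflects the freedom to relabel $v$. Where $T_v\neq0$ we may take $v=\vp$, which leaves two arbitrary functions $m(\vp)$ and $y(\vp)$, with $c=\dd m/\dd\vp$.

The solutions with $T_v\neq0$ are truly time dependent. The coefficient of $r^2$ in $2J$ is $(f+2\Lambda)/[p(p+1)\vp]$, which vanishes only at isolated values of $v$. So $B_v=-2J\vp_v/\vp$ is nonzero on a dense set, where $r$ and $B$ are independent functions. A Killing vector invariant under the symmetry group is tangent to the base and preserves $r$, hence also $B$, and so it must vanish. The additional Killing vector of Birkhoff's theorem is therefore absent, even for $Q=0$. The tetrads used to prove staticity in Refs.~\cite{TB,DWM} have a leg along $\dd r$, so they do not reach this family.

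If instead $T$ is constant, so is $m$, and~\eqref{FE} reduces to the Einstein--Maxwell equations. The steps above then list the nonaligned frames of constant $T$ on the Reissner--Nordstr\"om--(anti-)de Sitter metrics. Frames of this kind with $T=0$ are known~\cite{FF,EKPT}.

\subsection*{Applications}
\subsubsection{Planar solutions in closed form}
For $k=0$ we have $\Delta=L^2$, and~\eqref{mu} may be written as
\begin{equation}
\mu=L\,\Big[y(v)+\frac{1}{2\vp^2}\int^r\frac{(\vp^2S)_v}{L^2}\,\dd r\Big].
\end{equation}
The integrand is rational in $r$, so the whole planar family is elementary in $r$, with or without charge. For example, take $Q=0$, $m=m_0/\vp$ and $c=-m_0/\vp^2$, with $m_0$ constant and $\vp T\neq P$. Then~\eqref{m} holds and, after a rescaling of $y$,
\begin{equation}
S=\frac{Tr^2}{p(p+1)}-\frac{m_0}{\vp^2r^{p-1}},\qquad
B=\frac{Pr^2}{p(p+1)\vp}-\frac{m_0}{\vp^2r^{p-1}},\qquad
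\mu=y\,r^2-\frac{(\vp^2T)_v}{\vp(\vp T-P)}\,r .
\end{equation}
This is a vacuum solution for arbitrary $T(v)$ and $y(v)$. By contrast, the static diagonal vielbein forces $T$ to be a constant root of $\vp T=P$ in vacuum~\cite{AA}.

\subsubsection{Black holes that change their mass in vacuum}
Let $Q=0$ and let $k$ be arbitrary. Choose a value $T_1$ at which
\begin{equation}\label{hyp}
T>0,\qquad\vp>0,\qquad\vp T-P>0 .
\end{equation}
If $\Lambda=0$ and $f=T+\alpha T^2+\cdots$ with $\alpha\neq0$, any small $T_1>0$ will do. Let $T(v)$ be smooth, nonconstant and equal to $T_1$ outside $0<v<1$. Keep it so close to $T_1$ that~\eqref{hyp} holds for all $v$ and $\vp\geq\frac34\vp_1$, where $\vp_1\equiv f_T(T_1)$. Given any two numbers $m_1$ and $m_2$, set
\begin{equation}
c=c_0+\frac{(m_2-m_1)\,\vp_v}{\int_0^1\vp_v^2\,\dd v},\qquad m=m_1+\int_0^vc\,\vp_v\,\dd v ,
\end{equation}
with $c_0$ constant. Then $m=m_1$ for $v\leq0$ and $m=m_2$ for $v\geq1$.

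We show that for large $c_0$ the solution exists for all $r>0$ and all $v$. We have
\begin{equation}
2L=\frac{\vp T-P}{p(p+1)\vp}\,r^2+\frac{c+m/\vp}{r^{p-1}},\qquad
c+\frac m\vp=c_0\Big(2-\frac{\vp_1}{\vp}\Big)+O(1),
\end{equation}
uniformly in $v$ as $c_0\to\infty$. For large $c_0$ it follows that $0<c\leq2c_0$ and $c+m/\vp\geq c_0/2$. Comparing coefficients gives $0<S\leq KL$, with $K$ independent of $c_0$, while $\inf L\to\infty$ as $c_0\to\infty$. Fix $c_0$ so large that $L\geq2K$. Then $\Delta\geq L^2/2>0$ everywhere.

Likewise $|(\vp^2S)_v|\leq\text{const}\cdot L$, so the integrand in~\eqref{mu} is bounded by $\text{const}/L$. This is integrable over $0<r<\infty$, uniformly in $v$. With a fixed lower limit of integration and a large constant $y$, we therefore have $\mu>0$ everywhere. The metric and the vielbein are thus real and smooth on the whole half-plane $r>0$.

For $v\leq0$ and $v\geq1$ the integrand vanishes and $\mu=y\sqrt\Delta$. The substitution $\dd t=y\,\dd v-J\,\dd r/(B\sqrt\Delta)$ brings~\eqref{gam} to
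\begin{equation}\label{Kot}
\gamma=B\,\dd t^2-\frac{\dd r^2}{B},\qquad B=k+\frac{P(T_1)\,r^2}{p(p+1)\vp_1}-\frac{m_{1,2}}{\vp_1r^{p-1}} .
\end{equation}
So \emph{two Schwarzschild--(anti-)de Sitter regions of arbitrary masses are joined smoothly by a vacuum layer of varying torsion}. The surfaces of constant $v$ are timelike, since $\gamma_{rr}=S/\Delta>0$, so the layer moves more slowly than light.

For instance, $f=T+\alpha T^2$ has $P=2\Lambda-\alpha T^2$. If $\alpha>0$ and $\Lambda>0$, the value $T_1=\sqrt{2\Lambda/\alpha}$ satisfies~\eqref{hyp} and gives $P(T_1)=0$. For $n=4$, $k=1$ and $m_{1,2}>0$, the two regions~\eqref{Kot} are then exactly Schwarzschild, with masses $m_{1,2}/(2\vp_1)$. Their horizons are simple zeros of $B$, so they continue as apparent horizons $B=0$ into the region where $T$ varies. All torsion invariants are finite there, because the vielbein is smooth. The horizon singularity found for static solutions in Ref.~\cite{CLL} thus does not extend to time-dependent ones.

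\section{Static solutions}\label{secS}
We turn to the case where $\lambda\wedge\dd r=0$ on an open set. Then $\lambda=\nu\,\dd r$, and~\eqref{lam} requires $\nu^2B=k$. We call a metric static also in regions where its Killing vector is spacelike, as inside a black hole.

For $k=0$ we get $\lambda=0$ and $s=\dd r$. By~\eqref{M2}, $\vp$ and $T$ depend on $r$ only, and~\eqref{M} becomes $D_aD_bx=\sigma\gamma_{ab}$ with $\dd x\equiv\vp\,\dd r$. In this section $v$ is a null coordinate, so that $\gamma=A\,\dd v^2-2N\dd v\,\dd x$. The $xx$ component of the equation gives $N_x=0$, and we set $N=1$ by relabeling $v$. The $vx$ component gives $\sigma=-A_x/2$, and the $vv$ component then gives $A_v=0$. Since $B=A/\vp^2$, the definition of $\sigma$ reads $(r^{p-1}A)'=r^p\vp(P-2\rho)/p$, where a prime denotes $\dd/\dd r$. With $\dd t=\dd v-\vp\,\dd r/A$ we obtain
\begin{equation}\label{A}
\gamma=A\,\dd v^2-2\vp\,\dd v\,\dd r=A\,\dd t^2-\frac{\vp^2\dd r^2}{A},\qquad
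A=-\frac{m}{r^{p-1}}+\frac1{p\,r^{p-1}}\int^rr^p\vp\,(P-2\rho)\,\dd r ,
\end{equation}
where $m$ is a constant.

It remains to impose~\eqref{T}. Up to a constant Lorentz transformation, the general zweibein of~\eqref{A} is
\begin{equation}\label{zw}
e^{\hat0}+e^{\hat1}=\exp(\psi)\,\dd v,\qquad e^{\hat0}-e^{\hat1}=\exp(-\psi)\,(A\,\dd v-2\,\dd x),
\end{equation}
with $\psi(v,x)$ arbitrary. For this zweibein
\begin{equation}\label{u}
u^a\partial_a=(D\cdot e_{\hat0})\,e_{\hat0}-(D\cdot e_{\hat1})\,e_{\hat1}=-\psi_x\partial_v+\big(\psi_v-\tfrac12A_x\big)\partial_x ,
\end{equation}
and~\eqref{T} becomes
\begin{equation}\label{Ts}
T=\frac{p\,(r^{p-1}A)'}{\vp^2r^p}-\frac{2p\,\psi_v}{\vp\,r}.
\end{equation}
So $\psi_v$ depends on $r$ only. Using~\eqref{A}, we arrive at
\begin{equation}\label{alg}
\psi=b(r)\,v+\psi_0(r),\qquad 2Tf_T-f-2\Lambda+\frac{2Q^2}{r^{2p}}+\frac{2p\,b(r)}{r}=0 .
\end{equation}
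Thus \emph{the aligned planar solutions are~\eqref{A} and~\eqref{zw} with an arbitrary function $T(r)$}. The function $b(r)$ is read off from~\eqref{alg}, and $\psi_0(r)$ is free and does not affect the metric.

The solutions of Ref.~\cite{AA} are the members $b=0$, $\exp\psi_0=\sqrt A$, up to a constant rescaling of $t$. Where $A<0$ the metric is of Bianchi type~I, and the freedom in $T(r)$ is the one discovered for $n=4$ in Ref.~\cite{IGO} by counting equations. Equations~\eqref{A}--\eqref{alg} integrate that system, continue it through horizons, and show that it exhausts the case $\lambda=0$.

For $k=\pm1$ we have $\nu=\pm\sqrt{k/B}$ and $s=(1+\nu)\dd r$. If $s=0$, then $T=0$ and the equations are those of general relativity. Otherwise~\eqref{M2} makes $\vp$ and $B$ functions of $r$, and the trace of~\eqref{M} gives $D^2r+B'/2=\sigma/\vp$. In coordinates where $\gamma=N^2B\,\dd t^2-\dd r^2/B$, this says $N_r/N=(1+\nu)\vp'/\vp$, so the metric is static. Moreover $u\cdot s=(1+\nu)(D\cdot\lambda)/\nu=(1+\nu)\sigma/\vp$. What is left is one first order equation and one algebraic relation,
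\begin{equation}\label{ode}
\vp B'+2(1+\nu)B\vp'=-2\sigma,\qquad
T=\frac{p(p-1)(1+\nu)^2B}{r^2}-\frac{2p(1+\nu)\sigma}{\vp\,r}.
\end{equation}
For $n=4$, $k=1$ this is the static problem studied in Refs.~\cite{GG,CLHM}.

\subsection*{Application}
Consider the planar solutions whose torsion is stationary as well. By~\eqref{C} and~\eqref{u}, the torsion is invariant under $\partial_v$ exactly when $b$ is constant. Equation~\eqref{alg} then determines $T(r)$, and the black holes of Ref.~\cite{AA} acquire a third parameter $b$ besides $m$ and $Q$. For $f=T+\alpha T^2$,
\begin{equation}
T(r)=\frac{-1\pm\sqrt{1+24\alpha\,(\Lambda-Q^2/r^{2p}-p\,b/r)}}{6\alpha}.
\end{equation}

Regular frames at the Schwarzschild horizon were recently classified for $f=T$~\cite{LCH}. In the present family the regularity of the frame is governed by $b$. Let $r_h$ be a simple zero of $A$, and let $\kappa=A_x(r_h)/2$ be the surface gravity of $\partial_v$. With $\psi_0$ smooth, the zweibein~\eqref{zw} is regular at $r_h$ for finite $v$, whatever the value of $b$.

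To reach the bifurcation surface, use Kruskal coordinates $(\mathcal U,\mathcal V)$ with $\mathcal V=\exp(\kappa v)$. Then $r$ is a smooth function of $\mathcal{UV}$, and $\gamma$ is a smooth nonzero multiple of $\dd\mathcal U\,\dd\mathcal V$. Since $e^{\hat0}+e^{\hat1}=\exp(\psi-\kappa v)\,\dd\mathcal V/\kappa$, the vielbein extends smoothly to $\mathcal U=\mathcal V=0$ if and only if $\psi-\kappa v$ does. The vector $\partial_v$ vanishes there, so $b=\kappa$ is necessary. With $\psi_0$ smooth it is also sufficient. Equation~\eqref{Ts} gives $\vp T=2p(\kappa-b)/r$ at $r=r_h$, and so the regularity condition is
\begin{equation}\label{reg}
b=\kappa\quad\Longleftrightarrow\quad T(r_h)=0 .
\end{equation}
No nonextremal black hole with $b=0$ satisfies it.

Solutions that do satisfy it exist under mild conditions. Suppose that $f(0)=0$ and that $2Tf_T-f=2\Lambda$ has a root $T_0>0$, with $f_T>0$ and $f_T+2Tf_{TT}>0$ on $[0,T_0]$. This holds for $f=T+\alpha T^2$ whenever $\Lambda>0$ and $24\alpha\Lambda>-1$. For any $r_h$ and $Q$ with $Q^2<\Lambda r_h^{2p}$, set
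\begin{equation}
b=\frac{r_h}{p}\Big(\Lambda-\frac{Q^2}{r_h^{2p}}\Big).
\end{equation}
The function $2\Lambda-2\rho-2pb/r$ increases from $0$ to $2\Lambda$ on $r\geq r_h$. Hence~\eqref{alg} has a smooth solution $T(r)$ increasing from $0$ to $T_0$. Choosing $m$ so that $A(r_h)=0$, and using $P-2\rho=\vp T+2pb/r$, we get
\begin{equation}
A=\frac1{r^{p-1}}\int_{r_h}^r\Big(\frac{r^p\vp^2T}{p}+2b\,r^{p-1}\vp\Big)\dd r .
\end{equation}
This is positive for $r>r_h$, grows like $r^2$, and has $\kappa=b$. We obtain a two-parameter family of charged anti-de Sitter black branes whose vielbein is smooth on the whole bifurcate horizon.

The parameter $b$ also shows up in the multipole expansion. For $n=4$, with time normalized as in Ref.~\cite{AA}, the electric potential obeys $V'=-q\vp/[f_T(T_0)r^2]$. Expanding~\eqref{alg} at large $r$ gives
\begin{equation}
T=T_0-\frac{4b}{(f_T+2T_0f_{TT})\,r}+O(r^{-2}),\qquad
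V=\frac qr-\frac{2b\,q\,f_{TT}}{f_T\,(f_T+2T_0f_{TT})\,r^2}+O(r^{-3}),
\end{equation}
with the derivatives evaluated at $T_0$. The first correction to the Coulomb term, which is of order $r^{-5}$ for $b=0$~\cite{AA}, is of order $r^{-2}$ whenever~\eqref{reg} holds.

\section{Conclusion}
The set where $\lambda\wedge\dd r\neq0$ and the interior of its complement together form an open dense set. The cases treated above therefore classify all symmetric solutions locally, under the assumptions stated in the Introduction. For planar symmetry every solution is given by quadratures, either by~\eqref{gam}--\eqref{mu} or by~\eqref{A}--\eqref{alg}. For spherical and hyperbolic symmetry, Eqs.~\eqref{gam}--\eqref{mu} contain every solution with a nonstatic metric.

Several properties of the known black holes turn out to come from the static diagonal vielbein. a) In vacuum $T$ need not be constant, and it may be an arbitrary function of one variable. b) The mass parameter is not conserved in vacuum, but changes according to $\dd m=c\,\dd f_T$. c) Stationary black branes carry a further parameter, which must equal the surface gravity if the vielbein is to be regular on the bifurcation surface.

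We have not integrated the static system~\eqref{ode}, nor considered frames that break reflection symmetry or the stability of the solutions.

\end{document}
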